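# Exact localization transition and tail of the bosonic quantum East model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine where the ground state of the bosonic quantum East model is localized and how fast it decays. The results hold on the half-infinite chain, with or without a cutoff on the occupation numbers, and include the spin-1/2 model. We prove that every symmetry sector has a unique, gapped ground state above a sector-independent threshold $s_c$, and no ground state below it. For nearest-neighbor repulsion $U$ and no cutoff, $s_c=\log(1/\sqrt U)$ exactly. Throughout the localized phase, the occupation at large distance $j$ lies between $(c\log j/j)^{2j}$ and $(C\log j/j)^{2j}$ for positive constants $c$ and $C$. The asymptotic localization length is therefore zero at every $s>s_c$. The factorial law suggested by perturbation theory also fails at large distance, by a factor of order $(\log j)^{2j}$. We deduce the size of a superboson at a given accuracy and a bound on its sensitivity to distant dephasing and losses.

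## I. Introduction

Kinetic constraints can confine quantum information without disorder. In the quantum East model [1,2], a site evolves only if its left neighbor is occupied. When the amplitude $e^{-s}$ of this process is small, the ground state stays attached to the first occupied site. Such states are the building blocks of nonthermal eigenstates [2], and their usefulness depends on how quickly their tails decay.

Valencia-Tortora, Pancotti and Marino [3] extended the model to bosons. Their numerics indicate that a repulsion $U>0$ produces a gapped phase with $\langle \hat n_j\rangle\sim e^{-j/\xi}$. Its boundary is close to the mean-field estimate $\log(1/\sqrt U)$ and appears not to depend on the symmetry sector. They call the localized ground states *superbosons*.

Geißler and Garrahan [4] observed that, without on-site repulsion, the bosonic Hamiltonian is a deformed generator of the classical bosonic East process [5]. The mean-field threshold corresponds to the undeformed generator, and they noted that occupations run away beyond it. The associated transition in the activity of classical East models is well established [6,7].

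The most precise description of the tail known to us is that of Pancotti *et al.* [2] for spins. They prove exponential localization for a class of generalized East chains. They also observe faster-than-exponential decay numerically, and derive $\langle \hat n_j\rangle\approx(e^{-sj}/j!)^2$ in perturbation theory at large $s$. Their construction of nonthermal states at arbitrary energy density relies on this faster decay. Later works describe the tail by a localization length [8,9]. We know of no proof of superexponential decay, for spins or for bosons.

This paper establishes three results.

(*i*) There is a sharp threshold $s_c$, common to all sectors, above which the ground state is unique and gapped. Without on-site repulsion it is given by a single-site formula.

(*ii*) For every $s>s_c$,

$$
\log\langle \hat n_j\rangle=-2j\log j+2j\log\log j+O(j).
\tag{1}
$$

This is the main result. The first term shows that superexponential decay holds in the whole localized phase. The second is absent from the perturbative law.

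(*iii*) Equation (1) gives superexponential bounds on truncation errors and on the effect of distant noise.

The proofs adapt two ideas from Schrödinger operators: cluster decomposition, as in the HVZ theorem [10], and Agmon's use of weights that preserve a spectral bound [11]. Our weights depend on the history of a path. The recursive clearing of intervals is familiar from the energy barriers of the East model [12,13] and from sequential and parallel reversible pebbling [14,15]. The weighted estimates needed here are proved below.

Section II defines the model and Sec. III locates the transition. Section IV proves Eq. (1), and Sec. V applies it to superbosons. The appendices contain two combinatorial lemmas and the limit of finite chains.

## II. Bosonic quantum East model

Consider sites $j=0,1,2,\dots$ with occupations $0,\dots,\Lambda$, where $1\le\Lambda\le\infty$. For $U,\epsilon\ge0$ and $g=e^{-s}$, the Hamiltonian $H$ of Ref. [3] is given by

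$$
\begin{aligned}
h&\equiv 2H=D-gV,\\
D&=\sum_{j\ge0}\left(\hat n_j+\epsilon\hat n_j^2+U\hat n_j\hat n_{j+1}\right),\\
V&=\sum_{j\ge0}V_j,\qquad V_j=\hat n_j\left(\hat a_{j+1}+\hat a_{j+1}^\dagger\right).
\end{aligned}
\tag{2}
$$

The spin-1/2 model is the case $\Lambda=1$, $U=\epsilon=0$. The occupation of site $0$ is conserved, and a *sector* is a choice of its value $n_0\ge1$. We write $N=\sum_j\hat n_j\le D$, and $P_j$ for the projector onto $\hat n_j\ge1$.

The Hilbert space has as its basis the Fock configurations $\eta=(\eta_j)$ with finitely many particles. A *move* at site $p\ge1$ changes $\eta_p$ by one and requires $\eta_{p-1}\ge1$. A *flip* is a move between $\eta_p=0$ and $\eta_p=1$. The matrix element of $V$ is at least $1$ for a move, equals $\eta_{p-1}$ for a flip at $p$, and vanishes otherwise.

Any two configurations in a sector are connected by moves. It suffices to occupy a long enough initial interval from left to right and then set the occupations from right to left.

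Define $s_c$, possibly infinite, by

$$
e^{s_c}=\sup_\phi\frac{\langle\phi|V|\phi\rangle}{\langle\phi|D|\phi\rangle}.
\tag{3}
$$

The supremum is over finite superpositions of configurations, with unrestricted occupation of site $0$ and nonzero denominator.

For $s>s_c$, put $\theta=e^{s_c-s}<1$. Replacing amplitudes by their moduli in Eq. (3) shows that, for every set $\mathcal B$ of bonds,

$$
\pm g\sum_{j\in\mathcal B}V_j\le\theta D,
\qquad
(1-\theta)D\le h\le(1+\theta)D.
\tag{4}
$$

Thus $h$ defines a closed quadratic form on the domain of $D^{1/2}$, and hence a self-adjoint operator. All operator inequalities below are inequalities between forms.

Constants $c,C>0$ may change from line to line. They may depend on $s,U,\epsilon,\Lambda$ and $n_0$, but not on distances or paths. Logarithms are natural unless a base is shown.

## III. Localization transition

**Theorem 1.**

(a) *One always has $s_c\le-\frac12\log(U+\epsilon)$. If $\epsilon=0$, then*

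$$
e^{s_c}=\sup_\chi\frac{\langle\hat a+\hat a^\dagger\rangle_\chi}{1+U\langle\hat n\rangle_\chi},
\tag{5}
$$

*where $\chi$ ranges over normalized single-site states. In particular, for $\epsilon=0$:*

- *if $\Lambda=\infty$, then $s_c=\log(1/\sqrt U)$, which is infinite for $U=0$;*
- *if $U=0$, then $s_c=\frac12\log\Lambda+O(1)$, with $s_c=0$ for spins.*

(b) *If $s>s_c$, every sector has a unique ground state $\psi$. Its amplitudes can be chosen strictly positive, and its energy is separated from the rest of the sector's spectrum by a gap.*

(c) *If $s<s_c$, then in every sector and for all large $L$ there are states on sites $0,\dots,L$ with $\langle h\rangle\le-cL$. If $\Lambda<\infty$ or $\epsilon>0$, every such state has on average at least $c'L$ occupied sites, for some $c'>0$. If $\Lambda=\infty$ and $\epsilon=0$, the energy is already unbounded below for $L=3$.*

The last assertion qualifies the statement in Ref. [3] that $U>0$ bounds the spectrum from below. It does so only for $s\ge s_c$.

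*Proof of (a).* For $z>0$, expand the nonnegative operators $\hat n_j(z\hat a_{j+1}-1)^\dagger(z\hat a_{j+1}-1)$ and $(\hat a_{j+1}-z\hat n_j)^\dagger(\hat a_{j+1}-z\hat n_j)$. This gives

$$
V_j\le z\hat n_j\hat n_{j+1}+\frac{\hat n_j}{z},
\qquad
V_j\le z\hat n_j^2+\frac{\hat n_{j+1}}{z}.
\tag{6}
$$

If $U+\epsilon>0$, take $z=\sqrt{U+\epsilon}$ and average the two inequalities with weights $U/z^2$ and $\epsilon/z^2$. Summing over $j$ yields $V\le D/z$.

Now let $\epsilon=0$, and call the right-hand side of Eq. (5) $\rho$. The inequality $\hat a+\hat a^\dagger\le\rho(1+U\hat n)$ implies $V\le\rho D$. Conversely, the quotient in Eq. (3) for $\chi^{\otimes L}$ tends to the quotient in Eq. (5) as $L\to\infty$.

For $\Lambda=\infty$, we have $\langle\hat a+\hat a^\dagger\rangle\le2\langle\hat n\rangle^{1/2}$, with equality for coherent states of positive amplitude. Hence $\rho=U^{-1/2}$. For $U=0$, we have $\rho=\|\hat a+\hat a^\dagger\|\in[\sqrt\Lambda,2\sqrt\Lambda]$, which equals $1$ for $\Lambda=1$. ∎

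*Proof of (c).* By Eq. (3), some state on finitely many sites has negative energy. Place copies of it after the particles on site $0$, separated by empty sites. A bond with an empty endpoint has zero expected interaction, so the energies add and $\langle h\rangle\le-cL$.

If $\Lambda<\infty$, then $h\ge-C\sum_jP_j$ because $V_j\le2\Lambda^{3/2}P_j$. If $\epsilon>0$, the second inequality in Eq. (6) with $z=\epsilon/2g$ gives

$$
h\ge\sum_j\left(\frac\epsilon2\hat n_j^2-\frac{2g^2}{\epsilon}\hat n_j\right)\ge-C\sum_jP_j .
$$

In both cases, extensive negative energy forces extensively many occupied sites.

Finally, let $\Lambda=\infty$ and $\epsilon=0$. The state $|n_0\rangle|0\rangle|m\rangle|\alpha\rangle$, with a real coherent amplitude $\alpha$ on the last site, has energy

$$
n_0+\alpha^2+m(1+U\alpha^2-2g\alpha).
$$

Since $g^2>U$, the bracket is negative for a suitable $\alpha$. Let $m\to\infty$. ∎

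Part (b) rests on the fact that sending a particle far away costs energy. Fix $s>s_c$ and a sector, and let $E>0$ be the bottom of the spectrum of $h$ in that sector.

**Lemma 1.** *There are a site $x$ and a number $\beta\in(0,1)$ such that*

$$
h-E\ge\beta D-E(1-Q),
\tag{7}
$$

*where $Q$ projects onto configurations with a particle to the right of $x$.*

*Proof.* Cut the chain after a site $y\le x$:

$$
h=h_{\le y}+h_{>y}+U\hat n_y\hat n_{y+1}-gV_y .
$$

Padding a state with empty sites shows that $h_{\le y}\ge E$. The operator $h_{>y}$ is a translate of $h$, so Eq. (4) gives $h_{>y}\ge(1-\theta)N_{>x}$, where $N_{>x}=\sum_{j>x}\hat n_j$. Drop the repulsion across the cut, average over $y=0,\dots,x$, and apply Eq. (4) to the sum of the $V_y$. The result is

$$
h-E\ge(1-\theta)N_{>x}-\frac{D}{x+1}.
\tag{8}
$$

We also have $h-E\ge(1-\theta)D-E$. Add this inequality with weight $\lambda=(1-\theta)/(E+1-\theta)$ to Eq. (8) with weight $1-\lambda$. Since $(1-\lambda)(1-\theta)=\lambda E$ and $N_{>x}\ge Q$,

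$$
h-E\ge\left[\lambda(1-\theta)-\frac1{x+1}\right]D-\lambda E(1-Q).
$$

Take $\beta=\lambda(1-\theta)/2$ and $x+1\ge1/\beta$. ∎

*Proof of (b).* The right-hand side of Eq. (7) is diagonal and is at least $\beta$ on all but finitely many configurations. By the min-max principle, the spectrum below $E+\beta$ consists of finitely many eigenvalues of finite multiplicity. Thus $E$ is an isolated eigenvalue.

If $\psi$ is a real ground state, so is $|\psi|$. The eigenvalue equation reads

$$
[D(\eta)-E]\,|\psi(\eta)|=g\sum_{\eta'}V_{\eta\eta'}|\psi(\eta')|.
\tag{9}
$$

A zero of $|\psi|$ would spread to all neighboring configurations, and hence to the whole sector. So no real ground state has a zero. Two independent ground states could be combined to produce one, which proves uniqueness. ∎

Appendix C shows that $\psi$ is the limit of the finite-chain ground states considered in Ref. [3].

## IV. The localized tail

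**Theorem 2.** *Let $s>s_c$ and fix a sector. There are $c,C>0$ such that, for all sufficiently large $j$, the normalized ground state satisfies*

$$
\left(\frac{c\log j}{j}\right)^{2j}
\le\langle P_j\rangle\le\langle\hat n_j\rangle\le\langle\hat n_j^2\rangle\le
\left(\frac{C\log j}{j}\right)^{2j}.
\tag{10}
$$

The exponential fits of Ref. [3] therefore describe a finite range of distances. The lower bound also exceeds $(g^j/j!)^2$ by a factor at least $(c\log j)^{2j}$. The perturbative law gives the leading term as $s\to\infty$ at fixed $j$, but not as $j\to\infty$ at fixed $s$.

### A. Lower bound

Filling the chain from left to right gives the factorial law. We gain over it by removing most particles behind the front, in many blocks simultaneously.

Equation (9) and $E>0$ give $\psi\ge gD^{-1}V\psi$ entrywise, and this inequality can be iterated. Consider any family of sequences of moves of a common length from $\eta^{\rm vac}=(n_0,0,0,\dots)$ to $\eta$. Then

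$$
\psi(\eta)\ge\psi(\eta^{\rm vac})\sum_{\text{sequences}}\ \prod_{t\ge1}\frac{g}{D(\eta^t)} .
\tag{11}
$$

Let $q\ge1$ be the least integer with $q4^q\ge j$. Divide the sites $1,\dots,q4^q$ into $q$ *segments* of length $4^q$. For segment $m=1,\dots,q$, set

$$
K_m=2^{q+m},\qquad \ell_m=2^{q-m},\qquad k_m=K_m/\ell_m=4^m .
$$

Divide this segment into *chunks* of $K_m$ sites, and each chunk into $k_m$ *blocks* of $\ell_m$ sites.

Process the chunks from left to right. First put one particle on every site of the chunk, from left to right. Then, in each block, keep the last particle and remove the others from right to left. The site preceding each block stays occupied, so removals in different blocks can be interleaved arbitrarily.

Segment $m$ leaves behind $4^q/\ell_m=K_m$ particles. While it is being processed, there are at most $K_m+\sum_{m'\le m}K_{m'}\le3K_m$ particles on sites $\ge1$. Hence $D\le BK_m$, with

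$$
B=n_0+\epsilon n_0^2+Un_0+3(1+\epsilon+U).
$$

Put $c_0=\min\{1,g/(eB)\}$ and drop the index $m$. Filling a chunk contributes at least $(c_0/K)^K$ to Eq. (11). Clearing it takes $n=k(\ell-1)\le K$ moves, which can be ordered in

$$
\frac{n!}{[(\ell-1)!]^k}\ge(k/e)^n
$$

ways. Clearing therefore contributes at least $(c_0k/K)^n\ge(c_0/\ell)^K$. Since $K\ell=4^q$, each chunk contributes at least $c_0^2/4^q$ per site.

Stop as soon as site $j$ is occupied. The last, incomplete chunk obeys the same bound per site. We obtain a configuration with $\eta_j=1$ and

$$
\psi(\eta)\ge\psi(\eta^{\rm vac})\,(c_0^2/4^q)^j .
$$

For $q\ge2$, minimality gives $4^q<4j/(q-1)\le8j/q$. Also $j\le q4^q\le e^{2q}$. Thus $4^q\le16j/\log j$, which proves the lower bound in Eq. (10). ∎

The factor $\log j$ is the number of segments. Each dyadic value of $K$ serves for one segment, and all segments have the same cost per site. The rest of this section shows that no process does better, up to a constant per site.

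### B. Expansion in paths

Take $x,\beta,Q$ from Lemma 1. On the range of $Q$ we have $h-E\ge\beta D$, and the diagonal entries give $D-E\ge\beta D\ge\beta N$. On this range define

$$
S=(D-E)^{-1/2},\qquad T=gSQVQS .
$$

The matrix $T$ is symmetric with nonnegative entries. Since $gQVQ\le(1-\beta)(D-E)$ there, $\|T\|\le1-\beta$.

Put $u=S^{-1}Q\psi$, which is square summable, and $v=gSQV(1-Q)\psi$. The eigenvalue equation becomes $u=Tu+v$. So $v$ is square summable and

$$
u=\sum_{M\ge0}T^Mv .
\tag{12}
$$

The vector $v$ is nonnegative. Every configuration in its support has exactly one particle to the right of $x$, located at $x+1$.

Fix $j\ge x+3$, and let $W_0=[x+2,j]$ and $R=|W_0|$. We will prove

$$
\|P_jT^Mv\|\le\|v\|\,e^{-\beta M/4}\left(\frac{C\log R}{R}\right)^R .
\tag{13}
$$

This implies the upper bound in Eq. (10). Indeed, $\hat n_j\le M$ on the support of $T^Mv$, so

$$
\langle\hat n_j^2\rangle\le\beta^{-1}\|\hat n_j^{1/2}u\|^2
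\le\beta^{-1}\Big(\sum_M\sqrt M\,\|P_jT^Mv\|\Big)^2 .
$$

Replacing $R=j-x-1$ by $j$ only changes $C$.

From now on, a *path* is a sequence $\eta^0,\dots,\eta^M$ of configurations in the range of $Q$, connected by moves, with $v(\eta^0)>0$ and $\eta^M_j\ge1$. Its weight $w$ is the product of the entries of $T$ along it. We regard the move from $\eta^{t-1}$ to $\eta^t$ as occupying the time interval $(t-1,t)$.

### C. A hierarchy of crossings

A *crossing* $X$ of a path consists of an interval of sites $W=[a,b]$, an integer starting time $t$ at which $W$ is empty, and a direction in which to read the path. The direction may be forward or backward in time. We require that $b$ become occupied in that direction. We call $W$ the *window* of $X$ and write $\ell(X)=|W|$.

Let $t_p$ be the first time at which $p\in W$ is occupied, in the order of reading. The constraint is invariant under time reversal, so $t<t_a<\dots<t_b$ in that order. The move arriving at time $t_p$ is a flip at $p$, and all sites of $W$ to the right of $p$ are then empty. These $\ell(X)$ moves are the *steps* of $X$. We say that $X$ is *open* at the integer times between its first and last steps.

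Let $K_p$ be the number of occupied sites of $W$ at time $t_p$, and define the *cost*

$$
\mathcal G(X)=\sum_{p\in W}\log K_p .
$$

A crossing of small cost must leave large empty intervals behind its front. Emptying those intervals requires further crossings. The next lemma, proved in Appendices A and B, quantifies this. Set

$$
\omega_0=1,\qquad \omega_r=(3/4)^{r-1}\quad(r\ge1).
$$

**Lemma 2.** *Every path has a finite family of crossings, with windows in $W_0$ and levels $r(X)\ge0$, with the following properties.*

1. *No move is a step of two different crossings.*
2. *At most $2^r$ crossings of level $r$ contain a given site.*
3. *Two crossings of the same level that are open at the same time have disjoint windows.*
4. *The costs satisfy*

$$
\sum_X\omega_{r(X)}\,[\mathcal G(X)+5\ell(X)]\ge R\log\frac{R}{4(1+\log_2R)} .
\tag{14}
$$

### D. Upper bound

We now construct a larger matrix, still of norm below one, in which each step is enhanced by a factor proportional to $K_p$.

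A *decorated configuration* is a pair $(\eta,\mathcal W)$. Here $\eta$ lies in the range of $Q$, and $\mathcal W$ is a finite set of pairs $(W,r)$, each consisting of a finite interval of sites $\ge1$ and a level $r\ge0$. We require that intervals in $\mathcal W$ of the same level be disjoint.

Let $\delta=\beta^2/22$. Define a symmetric matrix $Y$ on decorated configurations as follows. Its entry between $(\eta,\mathcal W)$ and $(\eta',\mathcal W')$ vanishes unless $\eta$ and $\eta'$ differ by a flip, say at $p$, and one of two cases holds.

- **$\mathcal W'=\mathcal W$.** Each $(W,r)\in\mathcal W$ such that $p\in W$ and $W$ is empty to the right of $p$ contributes $\delta2^{-r}k$. Here $k$ is the number of occupied sites of $W$ to the left of $p$.
- **$\mathcal W$ and $\mathcal W'$ differ by one pair $(W,r)$, and $p$ is an endpoint of $W$.** The entry is $\delta2^{-r}|W|^{-2}\eta_{p-1}$.

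In a given configuration, each window contributes to at most two flips of the first kind: one advances its rightmost particle and the other removes it. Windows of the same level are disjoint, so these entries have row sum at most $2\delta N\sum_r2^{-r}=4\delta N$.

A site is an endpoint of at most two intervals of each length. Entries of the second kind therefore have row sum at most $2\delta N\sum_r2^{-r}\sum_\ell\ell^{-2}\le7\delta N$.

By the Cauchy–Schwarz inequality, $\pm Y\le11\delta N$. Since $N\le(D-E)/\beta$, the nonnegative matrix

$$
\widetilde T=T\otimes1+SYS
$$

satisfies

$$
\|\widetilde T\|\le1-\beta+\frac{11\delta}{\beta}=1-\frac\beta2 .
\tag{15}
$$

Put $\kappa=\beta/8$ and $A=\max\{1,g/\delta\}$. Choose $\ell_*\ge2$ so large that

$$
A^24^r\ell^5\le e^{\kappa\ell}\qquad\text{whenever }\ell\ge\ell_*(r+1).
\tag{16}
$$

For each path, fix a family as in Lemma 2. Call a crossing of level $r$ *long* if its length is at least $\ell_*(r+1)$.

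Lift the path by letting $\mathcal W$, at each time, list the windows and levels of the long crossings that are open. Property 3 makes this a valid decoration. By property 1, a move changes at most one pair, and it does so by a flip at an endpoint of that window. The lifted path starts and ends with $\mathcal W=\varnothing$, and distinct paths have distinct lifts.

Let $\widetilde w$ be the weight of the lift under $\widetilde T$. We compare it with $w$ move by move. Let $\mu_p$ be the number of moves at site $p$. For $p\ge x+1$, the occupation of $p$ never exceeds $1+\mu_p$. Recall that the entry of $gV$ for a flip at $p$ is $g\eta_{p-1}$.

Consider a long crossing of level $r$ and length $\ell$. Its first and last steps are each multiplied by at least $(A2^r\ell^2)^{-1}$. Any other step, at site $p$, is multiplied by at least

$$
1+\frac{\delta2^{-r}(K_p-1)}{g\eta_{p-1}}
\ge\max\left\{1,\frac{K_p}{B_{p,r}}\right\}
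\ge\left(\frac{K_p}{B_{p,r}}\right)^{\omega_r},
$$

where $B_{p,r}=A2^r(1+\mu_{p-1})\ge1$.

We have $K_a=1$ and $K_b\le\ell$. By Eq. (16), the steps of this crossing together contribute a factor at least

$$
e^{-\kappa\ell}\prod_{p\in W}(K_p/B_{p,r})^{\omega_r}.
$$

A move that is not a step of a long crossing contributes a factor at least $1$.

By property 1, these factors multiply and $\sum_X\ell(X)\le M$. A crossing that is not long has $\mathcal G(X)\le\ell(X)\log[\ell_*(r+1)]$. Equation (14) now gives

$$
\log\frac{\widetilde w}{w}\ge R\log\frac{R}{4(1+\log_2R)}-\kappa M-\Xi ,
\tag{17}
$$

where, with $r=r(X)$,

$$
\Xi=\sum_X\omega_r\sum_{p\in W(X)}\big\{5+\log B_{p,r}+\log[\ell_*(r+1)]\big\}.
$$

By properties 1 and 2, the number of level-$r$ crossings containing $p$ is at most

$$
\min\{2^r,\mu_p\}\le2^{r/3}\mu_p^{2/3}.
$$

The series $\sum_r(r+1)\omega_r2^{r/3}$ converges because $2(3/4)^3<1$. Therefore

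$$
\Xi\le C\sum_{p\in W_0}\mu_p^{2/3}\,[1+\log(1+\mu_{p-1})].
$$

Each summand grows sublinearly in $\mu_p+\mu_{p-1}$. Including the prefactor, it is at most $\frac\kappa2(\mu_p+\mu_{p-1})+C'$ for some constant $C'$. Hence $\Xi\le\kappa M+C'R$, and every path satisfies

$$
w\le e^{2\kappa M}\left(\frac{C\log R}{R}\right)^R\widetilde w .
$$

Multiply by $v(\eta^0)$ and sum over all paths with a given final configuration. The lift is injective and all weights are nonnegative, so

$$
\|P_jT^Mv\|\le e^{2\kappa M}\left(\frac{C\log R}{R}\right)^R\|\widetilde T\|^M\|v\| .
$$

By Eq. (15), $e^{2\kappa}\|\widetilde T\|\le e^{-\beta/4}$. This proves Eq. (13) and completes the proof of Theorem 2. ∎

## V. Superbosons and the effects of dephasing and losses

### A. Size of a superboson

Let $\Pi_L$ project onto configurations with no particle beyond site $L$. Then

$$
\langle P_{L+1}\rangle\le\|(1-\Pi_L)\psi\|^2\le\sum_{j>L}\langle\hat n_j\rangle .
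$$

By Theorem 2, the number of sites needed to contain all but a weight $\varepsilon$ of a superboson is

$$
L=(1+o(1))\,\frac{\log(1/\varepsilon)}{2\log\log(1/\varepsilon)}
\qquad(\varepsilon\to0).
\tag{18}
$$

The leading term is independent of $s>s_c$, the interactions, the cutoff and the sector.

The truncated state is also an accurate approximate eigenstate. The eigenvalue equation gives

$$
(h-E)\Pi_L\psi=g\Pi_LV(1-\Pi_L)\psi-g(1-\Pi_L)V\Pi_L\psi .
$$

The two terms are orthogonal and involve only flips at site $L+1$. Thus, for large $L$,

$$
\|(h-E)\Pi_L\psi\|^2\le2g^2\langle\hat n_L^2\rangle\le\left(\frac{C\log L}{L}\right)^{2L}.
\tag{19}
$$

Following Ref. [2], leave site $L+1$ empty and append any normalized eigenstate of a chain to its right. The empty site switches off the connecting bond. The combined state therefore obeys Eq. (19), with $E$ replaced by the sum of the energies. This proves the superexponential accuracy on which that construction relies, throughout the localized phase and for both spins and bosons.

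### B. Distant noise

Reference [3] estimates that noise at distance $j$ affects a superboson after a time of order $e^{j/\xi}/\gamma$, where $\gamma$ is the noise rate. Theorem 2 gives a stronger guarantee.

Let $\Psi$ be a normalized superposition of finitely many superbosons based at site $0$, and put $\Psi_t=e^{-iHt}\Psi$. Let $\varrho(t)$ be the Lindblad evolution of the same initial state, with jump operators $\sqrt\gamma\,\hat n_i$ or $\sqrt\gamma\,\hat a_i$ on any set of sites $i\ge j$.

**Corollary.** *For all sufficiently large $j$ and all $t\ge0$,*

$$
1-\langle\Psi_t|\varrho(t)|\Psi_t\rangle\le\gamma t\left(\frac{C\log j}{j}\right)^{2j}.
\tag{20}
$$

*Proof.* Let $\Gamma$ be the sum of $J^\dagger J$ over the jump operators $J$. It preserves the sectors, so $\bar\Gamma=\langle\Psi_t|\Gamma|\Psi_t\rangle$ is constant in time. By Theorem 2, $\bar\Gamma\le\gamma(C\log j/j)^{2j}$.

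In the decomposition into quantum trajectories [16], the term with no jumps gives $\varrho(t)\ge|\phi_t\rangle\langle\phi_t|$, where $\phi_t=e^{-iHt-\Gamma t/2}\Psi$. For $z(t)=\langle\Psi_t|\phi_t\rangle$,

$$
\dot z=-\tfrac12\langle\Psi_t|\Gamma|\phi_t\rangle,
\qquad
\frac{d}{dt}\|\phi_t\|^2=-\langle\phi_t|\Gamma|\phi_t\rangle .
$$

Integrating and using Cauchy–Schwarz and $|z|\le\|\phi_t\|$, we find

$$
1-|z|^2\le2|1-z|\le\sqrt{t\bar\Gamma\,(1-\|\phi_t\|^2)}\le\sqrt{t\bar\Gamma\,(1-|z|^2)} .
$$

Hence $1-|z|^2\le t\bar\Gamma$. ∎

## VI. Perspectives

Theorem 2 fixes the tail up to a factor exponential in the distance. We have not shown that $j\langle\hat n_j\rangle^{1/2j}/\log j$ converges, and our constants are too crude to determine critical exponents. In particular, we do not locate the distance at which Eq. (1) takes over from the approximately exponential profiles seen in short chains. The point $s=s_c$ is not covered.

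Our constants also depend on the sector. Bounds uniform in $n_0$ would extend Eq. (20) from finite superpositions to the exact coherent, cat and squeezed states proposed in Ref. [3]. It would also be useful to know whether localized states at finite energy density have the same tail. Our argument does not apply to them, because it uses the lower bound (7) at the ground-state energy.

## Appendix A: Empty intervals behind a front

**Lemma 3.** *Let $X$ be a crossing of $W=[a,b]$ with length $\ell$. There are pairwise disjoint intervals $J\subset[a,b-1]$, called holes, and integer times $t_J$, such that $J$ is empty at time $t_J$ and $t_{\max J}<t_J\le t_b$ in the order of reading. They satisfy*

$$
\mathcal G(X)+\sum_J|J|\log|J|\ge\ell\log\frac{\ell}{4(1+\log_2\ell)},
\tag{A1}
$$

$$
\mathcal G(X)+\frac32\sum_J|J|\log|J|\ge\ell\log\ell-5\ell .
\tag{A2}
$$

*Proof.* The sequence $\bar K_p=\min_{p\le p'\le b}K_{p'}$ is nondecreasing, with values in $[1,\ell]$. The sets

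$$
I_m=\{p:2^m\le\bar K_p<2^{m+1}\},\qquad 0\le m\le\log_2\ell,
$$

are therefore intervals that partition $W$. Write $L_m=|I_m|$. Then

$$
\mathcal G(X)\ge\sum_mL_m\log2^m .
\tag{A3}
$$

Let $q$ be the right endpoint of a nonempty $I_m$. Either $q=b$ or $\bar K_{q+1}>\bar K_q$. In both cases $K_q=\bar K_q<2^{m+1}$.

At time $t_q$, site $q$ is occupied and $I_m$ has $k<2^{m+1}$ occupied sites. They divide $I_m$ into $k$ runs, each consisting of $y_i\ge0$ empty sites followed by an occupied one. Take the empty stretches with $y_i\ge1$ as holes, with $t_J=t_q$.

Since $\sum_i(y_i+1)=L_m$, convexity gives

$$
\sum_i(y_i+1)\log(y_i+1)\ge L_m\log(L_m/k).
$$

The binary entropy is at most $\log2$, so $(y+1)\log(y+1)-y\log y\le(y+1)\log2$. Hence

$$
\sum_{J\subset I_m}|J|\log|J|\ge L_m\log\frac{L_m}{2^{m+2}} .
\tag{A4}
$$

By Eqs. (A3) and (A4), the left-hand side of Eq. (A1) is at least $\sum_mL_m\log(L_m/4)$. There are at most $1+\log_2\ell$ terms, so convexity proves Eq. (A1).

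Likewise, the left-hand side of Eq. (A2) is at least

$$
\frac32\sum_mL_m\log\frac{L_m}{2^{m/3}}-3\ell\log2
\ \ge\ \frac32\,\ell\log\frac{\ell}{\sum_m2^{m/3}}-3\ell\log2,
$$

by the log-sum inequality. Finally, $\sum_m2^{m/3}\le\ell^{1/3}/(1-2^{-1/3})<5\ell^{1/3}$ and $\frac32\log5+3\log2<5$. This proves Eq. (A2). ∎

## Appendix B: Proof of Lemma 2

We build a tree of crossings. Its root, of level $0$, is the forward crossing of $W_0$ that starts at time $0$. It exists because $W_0$ is initially empty and site $j$ is finally occupied.

Every crossing of positive level will carry *anchors*. These are integer times $\sigma_p$, for $p\in W=[a,b]$, such that $p$ is occupied at time $\sigma_p$ and

$$
t<\sigma_b\le\sigma_{b-1}\le\dots\le\sigma_a
$$

in its order of reading. Anchors guarantee that the crossing is completed, with $t_b\le\sigma_b$.

The *territory* of such a crossing is the space-time set $\bigcup_{p\in W}\{p\}\times(t,\sigma_p)$, where the parentheses denote the open interval between two times. It contains $W\times(t,t_b)$, and in particular every step of the crossing. The territory of the root is $W_0\times(0,M)$.

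Apply Lemma 3 to a crossing of level $r$. Each hole $J$ gives rise to crossings of level $r+1$, with window $J$ and starting time $t_J$:

- The *inner child* is read in the direction opposite to its parent. Its anchors are the parent's times $t_p$, $p\in J$.
- The *outer child*, defined only for $r\ge1$, is read in the same direction as its parent. Its anchors are the parent's anchors $\sigma_p$, $p\in J$.

The inner anchors are correctly ordered because $t_p$ increases with $p$ and $t_{\max J}<t_J$ in the parent's order. The outer anchors are correctly ordered because $t_J\le t_b\le\sigma_b$ and $J$ is empty at time $t_J$. Holes are shorter than their parent windows, so the tree is finite.

At a site $p\in J$, the parent's step, the inner territory and the outer territory occupy consecutive disjoint time intervals. The step ends at $t_p$, the inner territory is $(t_p,t_J)$, and the outer territory, when present, is $(t_J,\sigma_p)$. All lie in the parent's territory, and different holes use different sites.

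By induction, territories of the same level are disjoint, and no territory contains a step of an ancestor. This proves property 1. While a crossing is open, its whole window lies in its territory at that time, which proves property 3. Each crossing has at most two children containing a given site, which proves property 2.

For property 4, let $\mathcal G_r$, $M_r$ and $\Phi_r$ be the sums of $\mathcal G(X)$, $\ell(X)$ and $\ell(X)\log\ell(X)$ over the crossings of level $r$. The root has one child per hole, so Eq. (A1) gives

$$
\mathcal G_0+\Phi_1\ge R\log\frac{R}{4(1+\log_2R)} .
$$

Every other crossing has two children per hole, so Eq. (A2) gives

$$
\Phi_r\le\mathcal G_r+5M_r+\tfrac34\Phi_{r+1}\qquad(r\ge1).
$$

Iterating until the tree ends yields $\Phi_1\le\sum_{r\ge1}(3/4)^{r-1}(\mathcal G_r+5M_r)$. Equation (14) follows. ∎

## Appendix C: Finite chains

Let $s>s_c$, and let $E_L$ be the lowest energy among states of the sector with no particle beyond site $L$. Finite superpositions are dense in the form domain, so $E_L\to E$. By the gap, the corresponding ground states converge in norm to $\psi$, up to a phase.

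The numerics of Ref. [3] use $\epsilon=0$ and an additional boundary term. Without a cutoff, their Hamiltonian is

$$
h'_L=h_{\le L}-\frac{g^2}{U}\hat n_L=h_{\le L}-\theta^2\hat n_L .
$$

Equation (6) with $z=\sqrt U$ gives $gV_j\le\theta(\hat n_j+U\hat n_j\hat n_{j+1})$. Since $\theta^2\le\theta$, we have $h_L'\ge(1-\theta)D$. The same bound holds for the part of $h'_L$ to the right of any cut, with $D$ restricted to that part.

The derivation of Eq. (8), with $x=L-1$, therefore gives

$$
h'_L\ge E+(1-\theta)\hat n_L-D/L .
$$

The ground energy of $h'_L$ is at most $E_L$. In its ground state, $\langle D\rangle$ is thus bounded uniformly in $L$, and $\langle\hat n_L\rangle\to0$. It follows that $\langle h\rangle=\langle h'_L\rangle+\theta^2\langle\hat n_L\rangle\to E$. The gap again implies convergence to $\psi$.

## References

[1] M. van Horssen, E. Levi, and J. P. Garrahan, Dynamics of many-body localization in a translation-invariant quantum glass model, Phys. Rev. B **92**, 100305(R) (2015).

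[2] N. Pancotti, G. Giudice, J. I. Cirac, J. P. Garrahan, and M. C. Bañuls, Quantum East model: Localization, nonthermal eigenstates, and slow dynamics, Phys. Rev. X **10**, 021051 (2020).

[3] R. J. Valencia-Tortora, N. Pancotti, and J. Marino, Kinetically constrained quantum dynamics in superconducting circuits, arXiv:2112.08387.

[4] A. Geißler and J. P. Garrahan, Slow dynamics and non-ergodicity of the bosonic quantum East model in the semiclassical limit, arXiv:2209.06963.

[5] R. L. Jack, P. Mayer, and P. Sollich, Mappings between reaction-diffusion and kinetically constrained systems, J. Stat. Mech. P03006 (2006).

[6] J. P. Garrahan, R. L. Jack, V. Lecomte, E. Pitard, K. van Duijvendijk, and F. van Wijland, First-order dynamical phase transition in models of glasses: an approach based on ensembles of histories, J. Phys. A **42**, 075007 (2009).

[7] T. Bodineau and C. Toninelli, Activity phase transition for constrained dynamics, arXiv:1101.1760.

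[8] M. Badbaria, N. Pancotti, R. Singh, J. Marino, and R. J. Valencia-Tortora, State-dependent mobility edge in kinetically constrained models, arXiv:2407.12909.

[9] A. K. Das and A. Lazarides, Ground state and persistent oscillations in the quantum East model, arXiv:2602.23422.

[10] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV: Analysis of Operators* (Academic Press, 1978).

[11] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[12] P. Sollich and M. R. Evans, Glassy time-scale divergence and anomalous coarsening in a kinetically constrained spin chain, Phys. Rev. Lett. **83**, 3238 (1999).

[13] F. Chung, P. Diaconis, and R. Graham, Combinatorics for the East model, Adv. Appl. Math. **27**, 192 (2001).

[14] C. H. Bennett, Time/space trade-offs for reversible computation, SIAM J. Comput. **18**, 766 (1989).

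[15] J. Blocki, B. Holman, and S. Lee, The parallel reversible pebbling game: Analyzing the post-quantum security of iMHFs, arXiv:2110.04191.

[16] A. J. Daley, Quantum trajectories and open many-body quantum systems, Adv. Phys. **63**, 77 (2014).
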